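\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\Hom}{Hom}
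\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Jacobian syzygies and the Grauert--M\"ulich--Spindler theorem]
{Jacobian syzygies, stable reflexive sheaves, and the case of equality in the Grauert--M\"ulich--Spindler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Grauert--M\"ulich--Spindler theorem, a semistable sheaf of rank $r$ on $\PP^n$ splits on a general line into line bundles whose degrees differ by at most $r-1$. For all $n\geq 3$ and $r\geq 3$ we classify the reflexive sheaves attaining this bound. The vector bundles among them are the twisted symmetric powers of stable rank two bundles of odd degree. In particular, a semistable rank three bundle with $c_1=0$ is trivial on a general line unless it is the adjoint bundle of such a rank two bundle. As applications, we compute the generic splitting type of the sheaf of logarithmic vector fields along any surface in $\PP^3$ with isolated singularities, and the Hilbert function of any Artinian complete intersection in four variables modulo two general linear forms.
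\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $X=\PP^n$ be the complex projective space, with coordinate ring $S=\C[x_0,\dots,x_n]$. A reflexive sheaf $\E$ of rank $r$ on $X$ is locally free along a general line $L$, and
$$\E|_L=\OO_L(a_1)\oplus\dots\oplus\OO_L(a_r),\qquad a_1\geq\dots\geq a_r.$$
The sequence $(a_1,\dots,a_r)$ is the {\it generic splitting type} of $\E$, and $\E$ is {\it balanced} if $a_1-a_r\leq 1$. Stability always means slope stability. The theorem of Grauert, M\"ulich and Spindler states that
\begin{equation}\label{GMS}
a_i-a_{i+1}\leq 1 \text{ for all } i, \text{ if $\E$ is semistable,}
\end{equation}
see \cite{GM}, \cite{Ba}, \cite{Sp}, and \cite[Section 3.1]{HL} for sheaves which are not locally free. Thus $a_1-a_r\leq r-1$.

In rank two this determines the splitting type, and much of the theory of rank two bundles starts from this fact. In rank three and for $c_1=0$ it leaves two possibilities, $(0,0,0)$ and $(1,0,-1)$. Restrictions of stable rank three bundles to general planes are well understood by the work of Ein, Hartshorne and Vogelaar \cite{EHV}, but we know of no earlier description of the bundles of type $(1,0,-1)$. We solve the corresponding problem in every rank.

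\begin{definition}
A reflexive sheaf of rank $r$ on $X$ is {\it extremal} if it is semistable and has generic splitting type $(0,-1,\dots,1-r)$.
\end{definition}

By \eqref{GMS}, the semistable reflexive sheaves with $a_1-a_r=r-1$ are exactly the twists of the extremal ones. We write $S^k\V$ for the double dual of $\Sym^k\V$.

One more construction is needed for the statement. Take a hyperplane, say $H:x_0=0$, a nonconstant rational function $\eta$ on $H$, and a vector $c=(c_1,\dots,c_r)$ of linearly independent polynomials in $\C[z]$. Set $R=\C[x_1,\dots,x_n]$. Let $E_j\subset R^r$ consist of the vectors which lie in the span of $c(\eta),c'(\eta),\dots,c^{(j)}(\eta)$ over the fraction field of $R$. Then $E_j=R^r$ for $j\geq r-1$. We denote by $\E(H,\eta,c)$ the sheaf associated to the graded module
\begin{equation}\label{rees}
\bigoplus_{j\geq 0}x_0^jE_j\subset S^r.
\end{equation}
It is reflexive, since $(x_0)$ is the only associated prime of the quotient of $S^r$ by this module. It is the modification of $\OO_X^r$ along $H$ given by the osculating flags of the rational curve $c$, and its first Chern class is $-\binom r2$.

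\begin{thm}\label{thmA}
Let $n\geq 3$ and $r\geq 3$. A reflexive sheaf $\E$ of rank $r$ on $\PP^n$ is extremal if and only if one of the following holds.
\begin{enumerate}
\item $\E\cong S^{r-1}\V$, where $\V$ is a stable reflexive sheaf of rank two with $c_1(\V)=-1$.
\item $\E$ is the reflexive pull-back of an extremal bundle on $\PP^2$ under a linear projection $\PP^n\dashrightarrow\PP^2$.
\item $\E\cong\E(H,\eta,c)$ for some $H$, $\eta$ and $c$ as above.
\end{enumerate}
All these sheaves are stable.
\end{thm}

The sheaves in (2) and (3) are never locally free, and this gives the following.

\begin{thm}\label{thmB}
Let $\E$ be a semistable vector bundle of rank $r\geq 3$ on $\PP^n$, $n\geq 3$. Then $a_1-a_r\leq r-2$, unless $\E$ is a twist of $\Sym^{r-1}\V$ for a stable rank two bundle $\V$ with $c_1(\V)=-1$.

In particular, a semistable rank three bundle is balanced unless it is a twist of ${\mathcal E}nd_0(\V)$ for such a $\V$. If $r=3$ and $c_1(\E)=0$, then $\E$ is trivial on a general line as soon as $c_3(\E)\neq 0$ or $c_2(\E)\not\equiv 7 \pmod 8$.
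\end{thm}

Our starting point is Dimca's paper \cite{D}, where rank three stable reflexive sheaves on $\PP^3$ are obtained from singular surfaces. Let $V:f=0$ be a hypersurface of degree $N\geq 2$ in $X$ with at most isolated singularities. Its sheaf of logarithmic vector fields is the kernel $T\langle V\rangle$ of the map $\OO_X(1)^{n+1}\to\OO_X(N)$ given by the partial derivatives of $f$. The space
$$AR(f)_m=H^0(X,T\langle V\rangle(m-1))$$
consists of the Jacobian syzygies of degree $m$. We set
$$\rho(f)=\min\{m \ :\ AR(f)_m\neq 0\}.$$
Koszul syzygies are allowed here, so $\rho(f)\leq N-1$.

For surfaces, stability of $T\langle V\rangle$ was proved in \cite{D} when the Tjurina number is small. The range was enlarged in \cite{D2}, and stability in any dimension was treated by Faenzi and Marchesi \cite{FM}. For plane curves, $\rho(f)$ also determines the generic splitting type, see \cite{AD}, because the rank is two. Theorem \ref{thmA} gives the corresponding result for surfaces, with no restriction on the number or the type of the isolated singularities.

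\begin{thm}\label{thmC}
Let $V:f=0$ be a surface of degree $N\geq 2$ in $\PP^3$ with at most isolated singularities. Then $T\langle V\rangle(-1)$ has generic splitting type $(-d_1,-d_2,-d_3)$, where
$$d_1=\min\left\{\rho(f),\left\lfloor \frac{N-1}{3}\right\rfloor\right\},\qquad
d_2+d_3=N-1-d_1,\qquad 0\leq d_3-d_2\leq 1.$$
In particular, $T\langle V\rangle$ is balanced whenever it is semistable, for instance when $V$ is smooth.
\end{thm}

There is a similar statement for any regular sequence.

\begin{thm}\label{thmD}
Let $f_0,\dots,f_3$ be a regular sequence of forms of positive degrees in $S=\C[x_0,\dots,x_3]$, and let $\ell_1,\ell_2$ be general linear forms. Then the Hilbert function of $S/(f_0,\dots,f_3,\ell_1,\ell_2)$ depends only on the degrees of the $f_i$. It is therefore the Hilbert function given by four general binary forms of these degrees.
\end{thm}

For three forms in three variables, the analogous statement on a general line is the weak Lefschetz theorem of Harima, Migliore, Nagel and Watanabe \cite{HMNW}. In more variables the bound \eqref{GMS} was applied to syzygy bundles by Beorchia and Mir\'o-Roig \cite{BMR}. The weak Lefschetz property in four variables concerns a general plane instead of a general line, and we do not prove it; see \cite{BMMN} for recent results. Nor do we decide whether $T\langle V\rangle$ is balanced for all smooth $V$ when $n\geq 4$.

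The proof of Theorem \ref{thmA} starts from the usual infinitesimal proof of \eqref{GMS}. In Section \ref{sec2} we combine it with L\"uroth's theorem to embed $\E^*$ into a symmetric power $S^k\W$ of a rank two sheaf. If $k>r-1$, the Wronskian of this embedding defines a hypersurface in the Grassmannian of lines. In Section \ref{sec3} we show that this hypersurface is coisotropic in the sense of \cite{GKZ}, and a monodromy argument then determines $\W$. The applications are proved in Section \ref{sec4}.

\section{The rank two sheaf attached to an extremal sheaf}\label{sec2}

In this section $n\geq 2$. Let $U=\C^{n+1}$, and write $\hat Z\subset U$ for the vector space corresponding to a linear subspace $Z$ of $X$. Let $\GG$ be the Grassmannian of lines in $X$ and $\FF\subset X\times\GG$ the incidence variety, with projections $p:\FF\to X$ and $q:\FF\to\GG$. We identify $q^{-1}(L)$ with $L$. Since $\dim\FF=\dim\GG+1$, a closed subset of $\FF$ of codimension at least two misses the general fibre of $q$.

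The fibre of $T_{\FF/X}$ at $(x,L)$ is $\Hom(\hat L/\hat x,U/\hat L)$, and hence
\begin{equation}\label{reltan}
T_{\FF/X}|_L\cong\OO_L(-1)\otimes U/\hat L .
\end{equation}
The line bundles on $\FF$ are the $\OO(a,b)=p^*\OO_X(a)\otimes q^*\OO_\GG(b)$, and $\OO(a,b)$ has degree $a$ on $L$. For $b\geq 0$ we put
$$\R_b=p_*\OO(0,b)=\Sym^b(\Omega^1_X(2)).$$
Its fibre at $x$ is the space of forms of degree $b$ on $p^{-1}(x)\cong\PP^{n-1}$. Restricting to the fibres of $q$, we see that
\begin{equation}\label{van}
H^0(X,\R_b(a))=H^0(\FF,\OO(a,b))=0\quad\text{for } a<0.
\end{equation}
We set $K=\C(X)$ and $M=\C(\FF)$, so that $M$ is a purely transcendental extension of $K$. The generic fibre of a sheaf $\A$ on $X$ is denoted by $\A_K$.

Let $W$ be a vector space with basis $P,Q$ over a field of characteristic zero. For $1\leq s\leq k+1$ put $m=s(k+1-s)$. The {\it Wronskian} is the $GL(W)$-equivariant linear map
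$$\wedge^s\Sym^kW\to\Sym^mW\otimes(\det W)^{\binom s2},\qquad
c_1\wedge\dots\wedge c_s\mapsto\det\left(\frac{\partial^{s-1}c_i}{\partial P^{s-j}\partial Q^{j-1}}\right)_{i,j}.$$
The next lemma is classical, see for instance \cite{EH}.

\begin{lem}\label{wronski}
The Wronskian defines a finite morphism from the Grassmannian of $s$-dimensional subspaces $\Lambda\subset\Sym^kW$ to the projective space of forms of degree $m$. If $k\geq s$ and the forms in $\Lambda$ have no common factor, then the Wronskian of $\Lambda$ has at least two distinct roots.
\end{lem}

\proof
Linearly independent polynomials have nonzero Wronskian. So the map is everywhere defined, and it is finite because $\OO(1)$ pulls back to the Pl\"ucker bundle. If the vanishing orders of $\Lambda$ at a point are $0=o_1<o_2<\dots<o_s\leq k$, the Wronskian vanishes there to order
$$\sum_i(o_i-i+1)\leq(s-1)(k+1-s),$$
which is less than $m$ when $k\geq s$.
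\endproof

\begin{lem}\label{bound}
Let $\W$ be a stable reflexive sheaf of rank two on $X$ with $c_1(\W)=1$. Then any subsheaf $\A\subset S^k\W$ of rank $s$ satisfies $c_1(\A)\leq\binom s2$. If $\A$ is reflexive and equality holds, then $\A$ is saturated in $S^k\W$, and $\A^*$ is stable and extremal.
\end{lem}

\proof
By \eqref{GMS}, $\W|_L=\OO_L\oplus\OO_L(1)$ for general $L$. The summands $\OO_L(1)$ define a saturated rank one subsheaf of $p^*\W$, and the double dual of the quotient is some $\OO(0,b)$. The adjoint map $\W\to\R_b$ is injective, for otherwise its kernel would restrict to $\OO_L(1)$ on $L$ and destabilize $\W$. Two linearly independent forms of the same degree are algebraically independent, so $S^m\W\subset\R_{mb}$ for all $m$.

The Wronskian of $\A$ is a nonzero section
$$w\in H^0\left(X,S^m\W\left(\textstyle\binom s2-c_1(\A)\right)\right).$$
It is defined first where all the sheaves are locally free, and it extends by reflexivity. The inequality follows from \eqref{van}.

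Assume now equality. Applying the inequality to the saturation of $\A$ and to the subsheaves of $\A$, we find that $\A$ is saturated and stable. Moreover $w$ is a nonzero section of $\OO(0,mb)$, so it has no zero on a general $L$. Up to a nonzero constant, its restriction to $L$ is the determinant of the composition
$$\A|_L\to\Sym^k(\OO_L\oplus\OO_L(1))\to\OO_L\oplus\OO_L(1)\oplus\dots\oplus\OO_L(s-1).$$
Hence this composition is an isomorphism.
\endproof

The main result of this section says that every extremal sheaf arises in this way.

\begin{prop}\label{ranktwo}
Let $\E$ be an extremal sheaf of rank $r\geq 2$ on $X$. There are integers $b\geq 1$, $k\geq r-1$ and a saturated rank two subsheaf $\W\subset\R_b$ with the following properties.
\begin{enumerate}
\item[(i)] $\W_K$ has a basis of coprime forms $P,Q$, and for $t=P/Q$ the field $K(t)$ is algebraically closed in $M$.
\item[(ii)] $\W$ is reflexive and stable, with $c_1(\W)=1$.
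\item[(iii)] $\E^*$ is a saturated subsheaf of $S^k\W$, and the binary forms in $\E^*_K$ have no common factor.
\item[(iv)] There is a rational map $L\mapsto\Pi(L)$ from $\GG$ to the dual space $X^*$, with $L\subset\Pi(L)$, such that at a general point $(x,L)\in\FF$ the kernel of $dt$ on $T_{\FF/X}$ is
$$\D_{(x,L)}=\Hom(\hat L/\hat x,\hat\Pi(L)/\hat L).$$
\end{enumerate}
In particular $\E$ is stable.
\end{prop}

\proof
\noindent{\bf Step 1. The filtration.} There are saturated subsheaves $\F_1\subset\dots\subset\F_r=p^*\E$ such that
$$\F_i|_L=\OO_L\oplus\OO_L(-1)\oplus\dots\oplus\OO_L(1-i)$$
for general $L$. Differentiation along the fibres of $p$ induces $\OO_\FF$-linear maps
$$\varphi_i:T_{\FF/X}\otimes\F_i\to p^*\E/\F_i,\qquad 1\leq i<r.$$
By \eqref{reltan}, the summands of the source on $L$ have degrees $\geq -i$. Therefore the image of $\varphi_i$ lies in $\F_{i+1}/\F_i$.

If $\varphi_i=0$, the generic fibre of $\F_i$ is stable under the $K$-derivations of $M$, hence is defined over $K$. Then $\F_i$ is the pull-back of a subsheaf of $\E$ of slope $(1-i)/2>(1-r)/2$, contrary to semistability. So all the $\varphi_i$ are nonzero.

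\medskip
\noindent{\bf Step 2. The pencil.} Choose a basis of $\E_K$ such that $\F_1$ is generically spanned by a vector $v=(1,v_2,\dots,v_r)\in M^r$. For any $K$-derivation $\partial$ of $M$, the vector $\partial v$ lies in $\F_2$ and has first coordinate zero. As $\varphi_1\ne 0$, these vectors span a space of dimension exactly one over $M$. Thus $K(v_2,\dots,v_r)$ has transcendence degree one over $K$.

By the generalized L\"uroth theorem \cite[Section 1.2]{Sch}, an intermediate field of transcendence degree one in a finitely generated purely transcendental extension is a simple extension of the ground field. Hence the algebraic closure of $K(v_2,\dots,v_r)$ in $M$ has the form $K(t)$. Write $t=P/Q$ with coprime $P,Q\in(\R_b)_K$, and let $\W\subset\R_b$ be the saturated subsheaf with generic fibre $\langle P,Q\rangle$. It is reflexive, and (i) holds.

Let $v^{(j)}$ be the $j$-th derivative of $v$ with respect to $t$. Since $\partial v^{(j)}=(\partial t)v^{(j+1)}$, Step 1 shows by induction that $v,v',\dots,v^{(i-1)}$ span $\F_i$ generically. Taking $i=r$, we see that the coordinates of $v$ are linearly independent over $K$. So $v$ is proportional to
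$$(c_1(P,Q),\dots,c_r(P,Q)),$$
where the $c_i$ are linearly independent binary forms over $K$, without common factor, of some degree $k\geq r-1$. Since $P$ and $Q$ are coprime, the forms $c_i(P,Q)$ have no common factor either.

The sheaf $\F_1$ is reflexive of rank one, hence invertible. It has degree $0$ on $L$ and degree $-kb$ on the generic fibre of $p$, so $\F_1=\OO(0,-kb)$. Dualizing its inclusion gives a map $p^*\E^*\to\OO(0,kb)$, surjective along a general $L$. The adjoint map $\E^*\to\R_{kb}$ is injective, with generic image $\langle c_1(P,Q),\dots,c_r(P,Q)\rangle$.

Outside a subset of codimension at least two, $\W$ is a subbundle of $\R_b$, and then $\Sym^k\W$ is a subbundle of $\R_{kb}$. So $S^k\W$ is saturated in $\R_{kb}$, and consequently $\E^*\subset S^k\W$.

\medskip
\noindent{\bf Step 3. The degree of $\W$.} Put $\delta=c_1(\W)$. The evaluation map $p^*\W\to\OO(0,b)$ is surjective at the generic point of every prime divisor of $\FF$. For divisors dominating $X$ this holds because $P,Q$ are coprime, and for the others because $\W$ is a subbundle in codimension one. So on a general line we have an exact sequence
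$$0\to\OO_L(\delta)\to\W|_L\to\OO_L\to 0,$$
and near $L$ the evaluation defines a morphism $\psi$ over $X$ to the bundle $\PP(\W)$ of rank one quotients. The function $t$ is the pull-back of a fibre coordinate. The vertical differential along $L$ is a map
\begin{equation}\label{dpsi}
d\psi:\OO_L(-1)\otimes U/\hat L\to\OO_L(-\delta).
\end{equation}
It is nonzero since $t\notin K$. Hence $\delta\leq 1$.

The composition $p^*\E^*\to p^*S^k\W\to\OO(0,kb)$ is surjective along $L$. Therefore $\E^*$ generates $\OO_{\PP(\W)}(k)$ along $\psi(L)$, and near $L$ the morphism to $\PP(\E^*)$ defined by $\F_1$ factors through $\psi$. Its vertical differential is $\varphi_1$. So the nonzero map
$$\varphi_1|_L:T_{\FF/X}|_L\to\OO_L(-1)\oplus\dots\oplus\OO_L(1-r)$$
factors through $\OO_L(-\delta)$, and $\delta\geq 1$.

Thus $\delta=1$, and $\W$ is stable because $H^0(\W(-1))=0$ by \eqref{van}. This proves (ii). Since $c_1(\E^*)=\binom r2$, Lemma \ref{bound} completes the proof of (iii) and shows that $\E$ is stable. Finally, \eqref{dpsi} is now given by a constant linear form on $U/\hat L$. Its kernel defines the hyperplane $\Pi(L)$ in (iv).
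\endproof

\section{Line complexes and the classification of extremal sheaves}\label{sec3}

From now on $n\geq 3$. Let $\E$ be extremal of rank $r\geq 3$, and keep the notation of Proposition \ref{ranktwo}. If $k=r-1$, then $\E^*=S^{r-1}\W$, which is case (1) of Theorem \ref{thmA}. So assume that $k\geq r$, and put $m=r(k+1-r)>0$. The Wronskian of $\E^*$ is a nonzero element
$$w\in H^0(X,S^m\W)\subset H^0(\FF,\OO(0,mb))=H^0(\GG,\OO_\GG(mb)).$$
Let $J\subset\GG$ be the hypersurface it defines.

For a hypersurface $Y\subset\GG$, let $Y_x\subset p^{-1}(x)$ be the set of lines of $Y$ through $x$. We take for $x$ either a general point or the geometric generic point of $X$, and we identify the monodromy action on the components of $Y_x$ with the action of $\Gal(\bar K/K)$. Since $w$ is a binary form in $P,Q$ with coefficients in $K$, the divisor $J_x$ is a sum of members of the pencil $\langle P,Q\rangle$.

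The following lemma is essentially Cayley's description of coisotropic hypersurfaces, see \cite[Chapter 4, Section 3]{GKZ}. We include the argument.

\begin{lem}\label{cayley}
Let $Y$ be an irreducible component of $J$, and let $x$ be general. Then either $Y_x$ is irreducible, or there is an irreducible curve $\Gamma\subset X^*$ of degree at least two such that $Y$ is the set of lines contained in some hyperplane $\Pi\in\Gamma$. In the second case, the components of $Y_x$ are the hyperplanes of $p^{-1}(x)$ given by the points of $\Gamma\cap x^\perp$.
\end{lem}

\proof
The rational map $\Pi$ is defined at a general point of $Y$. So the distribution $\D$ is defined at a general point of the divisor $q^{-1}(Y)$, which dominates $X$. Near such a point we may assume that $t$ is regular, after replacing it by $1/t$ if necessary. On the divisor, $t$ equals a locally defined analytic function $z(x)$, given by a root of $w$. Thus $t-z(x)=u^\nu$ for a local equation $u$ of the divisor and some $\nu\geq 1$. By Proposition \ref{ranktwo} (iv), $du$ vanishes on $\D$ off the divisor, hence also on it. So $\D$ is tangent to $q^{-1}(Y)$.

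Fix a general $L\in Y$ and let $x$ vary on $L$. We find that the hyperplane $T_LY$ of $T_L\GG=\Hom(\hat L,U/\hat L)$ contains $\Hom(\hat L,\hat\Pi(L)/\hat L)$. Therefore
$$T_LY=\{\theta \ :\ \theta(\hat y)\subset\hat\Pi(L)/\hat L\}$$
for a unique point $y=y(L)\in L$. When $L$ moves in $Y$, vectors representing $y$ and $\Pi$ satisfy $\langle\Pi,y\rangle=0$ and $\langle\Pi,dy\rangle=0$. Hence also $\langle d\Pi,y\rangle=0$. So $(y,\Pi)$ belongs to the conormal variety $C_\Gamma\subset X\times X^*$ of the closure $\Gamma$ of $\Pi(Y)$.

The variety $C_\Gamma$ is irreducible of dimension $n-1$. For given $y\in\Pi$, the lines $L$ with $y\in L\subset\Pi$ form a $\PP^{n-2}$. As $\dim Y=2n-3$, it follows that
$$Y=\{L \ :\ y\in L\subset\Pi\text{ for some }(y,\Pi)\in C_\Gamma\}.$$
A general $x$ is not in the projection of $C_\Gamma$ to $X$. Then $Y_x$ is the image of $\{(y,\Pi)\in C_\Gamma : \Pi\in x^\perp\}$ under the map sending $(y,\Pi)$ to the line $xy$.

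If $\dim\Gamma\geq 2$, this set is irreducible by Bertini's theorem. The case $\dim\Gamma=0$ does not occur, because the lines in one hyperplane form a family of dimension $2n-4$. If $\Gamma$ is a curve and $\Pi$ is a smooth point of it, then $y$ runs over a hyperplane of $\Pi$, and every line in $\Pi$ meets this hyperplane. This gives the second description, and $Y_x$ is irreducible if $\Gamma$ is a line.
\endproof

\begin{lem}\label{dichotomy}
Either $h^0(\W)\geq 3$, or $h^0(\W)=2$ and $w$ is a product of global sections of $\W$.
\end{lem}

\proof
The group $\Gal(\bar K/K)$ permutes the members of the pencil which occur in $J_x$. Distinct members have no common component, since $P$ and $Q$ are coprime.

\medskip
\noindent{\bf Case 1.} Suppose that all these members are fixed. Then $w$ is a product of $m$ elements of $\W_K$. They span saturated subsheaves $\OO_X(-j_i)\subset\W$, with $j_i\geq 0$ by stability. Let $s_i\in H^0(\W(j_i))$ be the corresponding sections. Their product does not vanish on any divisor, so $w=g\,s_1\cdots s_m$ with $0\neq g\in H^0(\OO_X(-\sum j_i))$. Hence all $j_i=0$. By Lemma \ref{wronski}, two of the $s_i$ are linearly independent, and the claim follows.

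\medskip
\noindent{\bf Case 2.} Suppose that some member $A_1$ has a conjugate $A_2\neq A_1$. Take a component $\Pi_1$ of $A_1$ and a conjugate component $\Pi_2$ of $A_2$. They are distinct and come from the same component of $J$. By Lemma \ref{cayley} they are hyperplanes, given by two points of $\Gamma\cap x^\perp$ for an irreducible curve $\Gamma$ of degree at least two.

We claim that some element $\sigma\in\Gal(\bar K/K)$ exchanges $\Pi_1$ and $\Pi_2$ and fixes all the other components of $J_x$. The dual variety $\Gamma^\vee\subset X$ is an irreducible hypersurface. By biduality, it is neither a hyperplane nor the dual of another curve. Hence a general tangent hyperplane to $\Gamma$ is transversal to all the other curves which Lemma \ref{cayley} attaches to $J$. It is simply tangent to $\Gamma$ at one point and transversal elsewhere. So a small loop around a general point of $\Gamma^\vee$ acts as a transposition on $\Gamma\cap x^\perp$, and trivially on the remaining components of $J_x$. The monodromy group of the general hyperplane section of an irreducible curve is the full symmetric group \cite[Chapter III, Section 1]{ACGH}. Thus a suitable conjugate of our loop gives $\sigma$.

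The member $\sigma A_1$ contains $\Pi_2$, so it equals $A_2$. A component of $A_1$ other than $\Pi_1$ would be fixed by $\sigma$ and would lie in $A_2$, which is impossible. Hence $A_1=b\Pi_1$ and $A_2=b\Pi_2$. If $l_i$ is an equation of $\Pi_i$, this gives $\bar K(t)=\bar K((l_1/l_2)^b)$. By Proposition \ref{ranktwo} (i), the extension $M/K(t)$ is regular, so $\bar K(t)$ is algebraically closed in $M\otimes_K\bar K$. Therefore $b=1$.

We now have $\W\subset\Omega^1_X(2)$ and $\det\W=\OO_X(1)$. This defines a nonzero element
$$\omega\in H^0(\Omega^2_X(3))=\wedge^3U^*$$
whose contraction $\iota_x\omega$ spans $\wedge^2\W_x$ for general $x$. So $\iota_x\omega\wedge\iota_x\omega=0$, and by polarization $\iota_x\omega\wedge\iota_y\omega=0$ for all $x,y\in U$. Choose a basis $u_0,\dots,u_n$ of $U$, with dual coordinates $x_i$, such that $\iota_{u_0}\omega=x_1\wedge x_2$. Then
$$\omega=(x_0+\lambda)\wedge x_1\wedge x_2+x_1\wedge\alpha+x_2\wedge\beta+\gamma,$$
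where $\lambda,\alpha,\beta,\gamma$ involve only $x_3,\dots,x_n$. The equations $x_1\wedge x_2\wedge\iota_{u_i}\omega=0$ for $i=1$, $i=2$ and $i\geq 3$ give $\alpha=0$, $\beta=0$ and $\gamma=0$ respectively. After a coordinate change, $\omega=x_0\wedge x_1\wedge x_2$. Then $\W$ contains the three sections $x_i\,dx_j-x_j\,dx_i$, $0\leq i<j\leq 2$.
\endproof

We now examine the two alternatives. Note that linearly independent sections $s_0,s_1$ of a stable rank two reflexive sheaf with $c_1=1$ satisfy $s_0\wedge s_1\neq 0$. Otherwise they would lie in a subsheaf $\OO_X(a)$ with $a\geq 1$.

\begin{lem}\label{three}
If $h^0(\W)\geq 3$, then $\E$ is as in case {\rm (2)} of Theorem \ref{thmA}.
\end{lem}

\proof
Take independent sections $s_0,s_1,s_2$. Every element of $\wedge^2\langle s_0,s_1,s_2\rangle$ is decomposable, so the linear forms
$$x_0=s_1\wedge s_2,\qquad x_1=s_2\wedge s_0,\qquad x_2=s_0\wedge s_1$$
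are independent. The relation $x_0s_0+x_1s_1+x_2s_2=0$ gives an injection into $\W$ of the cokernel of $(x_0,x_1,x_2):\OO_X(-1)\to\OO_X^3$. Both sheaves are reflexive of rank two with $c_1=1$, so they are equal. Thus $\W=\pi^*\Q$ on $X^0=X\setminus\{x_0=x_1=x_2=0\}$, where $\pi:X^0\to\PP^2$ is the projection and $\Q=T_{\PP^2}(-1)\cong\Omega^1_{\PP^2}(2)$.

The sheaf $\pi_*\OO_{X^0}$ is the direct sum of $\OO_{\PP^2}$ and of negative line bundles. Applying \eqref{van} on $\PP^2$, we see that $w$ is the pull-back of a section of $\Sym^m\Q$. So $w$ is defined over $K_0=\C(\PP^2)$. By the finiteness in Lemma \ref{wronski}, the $K$-point $\E^*_K$ of the Grassmannian is algebraic over $K_0$. As $K_0$ is algebraically closed in $K$, this point is defined over $K_0$.

Let $\A_0\subset\Sym^k\Q$ be the saturated subsheaf with this generic fibre. It is reflexive, hence locally free on $\PP^2$. On $X^0$ the saturated subsheaves $\pi^*\A_0$ and $\E^*$ agree generically, so they are equal. In particular $c_1(\A_0)=\binom r2$, and $\A_0^*$ is extremal by Lemma \ref{bound}.
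\endproof

\begin{lem}\label{two}
Let $\W$ be any stable reflexive sheaf of rank two with $c_1(\W)=1$, and let $s_0,s_1$ be independent sections. Then $\eta=s_1/s_0$ is a nonconstant rational function on the hyperplane $H:s_0\wedge s_1=0$, and every pair $(H,\eta)$ arises in this way.

Let $c_1,\dots,c_r\in\C[z]$ be linearly independent of degree at most $k$, and let $\A\subset S^k\W$ be the saturation of the subsheaf generated by the sections $s_0^kc_i(s_1/s_0)$. Then $\A^*\cong\E(H,\eta,c)$.
\end{lem}

\proof
The two sections are proportional at the generic point of $H$. By stability no nonzero section of $\W$ vanishes along $H$, so their ratio is defined and nonconstant. Conversely, given $(H,\eta)$, take $\W=\E(H,\eta,(1,z))^*$ with its two coordinate sections. It is stable because $H^0(\W^*)=0$.

Outside $H$, the sections $s_0,s_1$ trivialize $\W$, and $\A^*=\OO_X^r$. Write $H:x_0=0$, regard $\eta$ as a function of $x_1,\dots,x_n$, and put $h=x_0/x_1$. Over the discrete valuation ring $\OO_{X,H}$, a basis of $\W$ is given by $s_0$ and $s'=(s_1-\eta s_0)/h$. Taylor's formula reads
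$$s_0^kc_i(s_1/s_0)=\sum_{j=0}^k\frac{h^jc_i^{(j)}(\eta)}{j!}\,s_0^{k-j}(s')^j.$$
Hence $\lambda\in K^r$ belongs to the stalk of $\A$ if and only if $h^j\langle\lambda,c^{(j)}(\eta)\rangle\in\OO_{X,H}$ for all $j$. So the stalk of $\A^*$ is generated by the vectors $h^jc^{(j)}(\eta)$. This is also the stalk of $\E(H,\eta,c)$. The two reflexive subsheaves of $\OO_X^r$ agree in codimension one, and hence they are equal.
\endproof

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\E$ be extremal. It is stable by Proposition \ref{ranktwo}. In view of Lemmas \ref{dichotomy} and \ref{three}, it remains to treat the case where $k\geq r$, $H^0(\W)=\langle s_0,s_1\rangle$, and $w$ is a form in $s_0,s_1$ with complex coefficients. By Lemma \ref{wronski}, the subspace $\E^*_K\subset K[s_0,s_1]_k$ is then algebraic over $\C$, hence defined over $\C$. Since $\E^*$ is saturated, Lemma \ref{two} shows that we are in case (3).

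Conversely, the sheaves in (1) are extremal by Lemma \ref{bound}, and those in (3) by Lemmas \ref{two} and \ref{bound}. A sheaf as in (2) restricts to the given extremal bundle on a general plane. So it is semistable and has the required splitting type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\E$ be an extremal vector bundle. Suppose that it is the pull-back of a bundle $\E_0$ on $\PP^2$. Near a point of the centre of the projection, $\E$ is obtained from the graded module $H^0_*(\E_0)$ by flat base change. So this module is free and $\E_0$ splits, contrary to its stability.

Suppose that $\E=\E(H,\eta,c)$. By \eqref{rees}, $\E|_H$ is the direct sum of twists of the sheaves associated to the modules $E_j/E_{j-1}$. These are therefore locally free, so $E_0$ defines a line subbundle of $\OO_H^r$. Thus $c\circ\eta$ extends to a morphism from $H\cong\PP^{n-1}$ onto a curve. This is impossible for $n\geq 3$.

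Hence $\E=S^{r-1}\V$. By the Clebsch--Gordan formula, ${\mathcal E}nd(\V)$ is a direct summand of ${\mathcal E}nd(\E)$ where $\V$ is locally free, and so everywhere by reflexivity. Over a regular local ring, a reflexive module with free endomorphism module is free \cite[Theorem 4.4]{AG}. Therefore $\V$ is a vector bundle.

For $r=3$, the twist of $\Sym^2\V$ with $c_1=0$ is ${\mathcal E}nd_0(\V)$. It has $c_3=0$ and $c_2=4c_2(\V)-1$. Finally, $c_2(\V)$ is even, by the Schwarzenberger condition that $c_1c_2$ is even for a rank two bundle on $\PP^3$, see \cite[Chapter I, Section 6]{OSS}.
\end{proof}

\section{The splitting type of $T\langle V\rangle$ and of syzygy bundles}\label{sec4}

Let $V:f=0$ have degree $N\geq 2$ and at most isolated singularities in $\PP^n$, $n\geq 3$. Put $e=N-1$ and $\T=T\langle V\rangle(-1)$. Then $\T$ is the kernel of $\OO_X^{n+1}\to\OO_X(e)$, and $c_1(\T)=-e$. The Jacobian ideal $J_f$ has height at least $3$. Hence, as in \cite[Section 3]{D}, dualizing gives an exact sequence
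\begin{equation}\label{dual}
0\to\OO_X(-e)\to\OO_X^{n+1}\to\T^*\to 0.
\end{equation}
In particular $H^0(\T^*(-1))=0$ and $h^0(\T^*)=n+1$. Moreover, the module $H^0_*(\T^*)$ is the cokernel of the map $S(-e)\to S^{n+1}$ given by the partial derivatives of $f$.

\begin{prop}\label{never}
No twist of $\T$ is extremal.
\end{prop}

\proof
Suppose that $\E=\T(a)$ is extremal. Since $\T$ is semistable of negative slope, $H^0(\T)=0$. So the partial derivatives of $f$ are linearly independent. We go through the three cases of Theorem \ref{thmA}.

\medskip
\noindent{\bf Case 1.} Here $\T$ is isomorphic to a twist of $\T^*$. As $H^0_*(\T)$ is the syzygy module of $J_f$, we obtain a free resolution
$$0\to S\to S^{n+1}\to S^{n+1}\to S\to S/J_f\to 0,$$
where we omit the shifts. Since $J_f$ has height at least $n$, this forces $n=3$, and $J_f$ is a Gorenstein ideal of height three with four minimal generators. But such an ideal has an odd number of minimal generators \cite{BE}.

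\medskip
\noindent{\bf Case 2.} In suitable coordinates, $H^0_*(\T^*)$ is extended from a graded module over $\C[x_0,x_1,x_2]$. Its $n$-th Fitting ideal is $J_f$, which is therefore extended from this ring as well. So no partial derivative of $f$ involves $x_n$. Then all the partial derivatives of $f_{x_n}$ vanish, and $f_{x_n}=0$, a contradiction.

\medskip
\noindent{\bf Case 3.} Here $\E\subset\OO_X^n$, and the quotient is supported on $H:x_0=0$ and killed by $x_0^{n-1}$. The dual inclusion gives $H^0(\T^*(-a))\neq 0$, so $a\leq 0$. On the other hand $\OO_L(-a)\subset\T|_L\subset\OO_L^{n+1}$, so $a\geq 0$. Thus $a=0$ and $e=\binom n2\geq n$.

The inclusion $\T\subset\OO_X^n$ is given by $n$ independent sections of $\T^*$. So, for a suitable basis $g_0,\dots,g_n$ of the space of partial derivatives, it is the projection on the first $n$ coordinates. Up to a twist, its cokernel is the ideal generated by $g_0,\dots,g_{n-1}$ in $\OO_X/(g_n)$. Away from the finite singular set of $V$, this is all of $\OO_X/(g_n)$. Hence $g_n$ divides $x_0^{n-1}$, which contradicts $e\geq n$.
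\endproof

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $n=3$ and $\rho=\rho(f)$. A rank one subsheaf of $\T$ has $c_1\leq-\rho$. Since $H^0(\T^*(-1))=0$, a torsion free rank one quotient of $\T$ has $c_1\geq 0$. Therefore
\begin{equation}\label{sub}
c_1(\A)\leq -e\quad\text{for every rank two subsheaf }\A\subset\T.
\end{equation}
It follows that $\T$ is semistable if and only if $3\rho\geq e$; compare \cite{FM}. In that case \eqref{GMS} and Proposition \ref{never} show that $\T$ is balanced, which is the stated formula. For smooth $V$ one has $\rho=e$.

Assume now that $3\rho<e$. A syzygy of minimal degree gives an exact sequence
$$0\to\OO_X(-\rho)\to\T\to\Q\to 0,$$
where $\Q$ is torsion free of rank two with $c_1(\Q)=\rho-e<0$. By \eqref{sub}, its rank one subsheaves have $c_1\leq\rho-e$, so $\Q$ is stable. By \eqref{GMS},
$$\Q|_L=\OO_L(-d_2)\oplus\OO_L(-d_3),\qquad d_2+d_3=e-\rho,\quad 0\leq d_3-d_2\leq 1,$$
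for general $L$. Since $d_2\geq\rho$, the sequence splits on $L$.
\end{proof}

\begin{ex}
The inequality of du Plessis and Wall \cite{dPW}, see also \cite{D2}, states that the total Tjurina number of a surface with isolated singularities satisfies
$$\tau(V)\geq(N-1-\rho(f))(N-1)^2.$$
So $T\langle V\rangle$ is balanced whenever $\tau(V)\leq\frac23(N-1)^3$. For $N=3m+4$ this means that $T\langle V\rangle(m)$ is trivial on a general line. This applies in particular to all the stable sheaves constructed in \cite[Theorem 1.3]{D}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $e_0\leq\dots\leq e_3$ be the degrees of the $f_i$, let $\sigma$ be their sum, and let $\K$ be the kernel of the surjection $\bigoplus_i\OO_X(-e_i)\to\OO_X$. The syzygy module of the restrictions of the $f_i$ to $L:\ell_1=\ell_2=0$ is $H^0_*(\K|_L)$. So it suffices to show that the generic splitting type of $\K$ depends only on the $e_i$.

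Assume first that $3e_3\leq\sigma$. All the syzygies of the $f_i$ are generated by the Koszul ones, so a rank one subsheaf of $\K$ has $c_1\leq-e_0-e_1\leq-\sigma/3$. The sequence
$$0\to\OO_X\to\bigoplus_i\OO_X(e_i)\to\K^*\to 0$$
shows that a torsion free rank one quotient of $\K$ has $c_1\geq-e_3\geq-\sigma/3$. Thus $\K$ is semistable; compare \cite{BS}. The same sequence gives $H^1_*(\K^*)=0$, whereas $H^1_*(\K)=S/(f_0,\dots,f_3)\neq 0$. So no twist of $\K$ is self-dual, and $\K$ is balanced by Theorem \ref{thmB}.

Assume now that $3e_3>\sigma$. Let $\K'$ be the syzygy sheaf of $f_0,f_1,f_2$, and put $\sigma'=e_0+e_1+e_2<2e_3$. On a general line there is an exact sequence
$$0\to\K'|_L\to\K|_L\to\OO_L(-e_3)\to 0.$$
If $e_2\leq e_0+e_1$, the first syzygy of $f_0,f_1,f_2$ has degree $e_0+e_1\geq\sigma'/2$. Then $\K'$ is semistable of rank two, hence balanced. If $e_2>e_0+e_1$, then $\K'|_L$ is an extension of $\OO_L(-e_2)$ by $\OO_L(-e_0-e_1)$, and this extension splits. In both cases $\K'|_L$ is determined by the degrees, and its summands have degree at least $-e_3$. Hence $\K|_L=\K'|_L\oplus\OO_L(-e_3)$.
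\end{proof}

\end{document}
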